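\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title[The Helly Theorem for Parabolic Subgroups]{An Elementary Proof of the Helly Theorem for Parabolic Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using toric principal bundles and Horrocks' splitting criterion, Tsvelikhovskiy proved that finitely many parabolic subgroups of a connected reductive complex group of semisimple rank $m$ have a maximal torus in common as soon as any $m+2$ of them do. We give a short proof that uses only root subgroups, Levi decompositions and the conjugacy of maximal tori. It works over every algebraically closed field. The method also determines the Helly numbers that had been left open: they are $m+1$ in type $D_m$ for $m\ge4$, and $7$ in type $E_6$.
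\end{abstract}

\maketitle

\section{Introduction}

When can several flags in an $r$-dimensional vector space be built from the vectors of one basis? Klyachko \cite[Theorem~6.1.2]{Kl} showed that it is enough to answer this question for $r+1$ flags at a time. The stabilizers of flags are the parabolic subgroups of $\GL_r$, and bases determine maximal tori, so the question makes sense in any reductive group. Huang and Kaveh \cite[Section~6]{HK} posed it in this generality and asked for sharp bounds.

\subsection*{Parabolic Subgroups and Common Tori}

Tsvelikhovskiy \cite[Theorems~1.2 and~3.5]{Ts} proved the following theorem for finite families over $\mathbb C$.

\begin{theorem}[See Theorem~\ref{thm:main}]
\label{thm:intro}
Let $G$ be a connected reductive group of semisimple rank $m$ over an algebraically closed field. Then the members of a family of parabolic subgroups of $G$ have a maximal torus in common if and only if any $m+2$ or fewer of them do.
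\end{theorem}

The proof in \cite{Ts} encodes the family as a toric principal $G$-bundle on a projective space and restricts this bundle to smaller and smaller coordinate subspaces until it splits. It then returns to the original family through Horrocks' criterion, an equivariant splitting theorem for vector bundles, and a theorem that transfers splitting from $\GL_r$ to $G$.

Our proof stays inside $G$. Choose a member $Q\ne G$ of the family and project the other members to the reductive quotient of $Q$. This spends one member and lowers the semisimple rank, so by induction the projections share a maximal torus. The preimage of that torus is a solvable group, and we show that \emph{inside a Borel subgroup it is enough to test two subgroups at a time} (Lemma~\ref{lem:borel}). That lemma is proved by correcting a torus one root at a time, as in Gaussian elimination.

\subsection*{Helly Numbers}

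The smallest positive integer that can replace $m+2$ in Theorem~\ref{thm:intro} is the \emph{Helly number} $h(G)$. For almost simple complex groups it is computed in \cite[Corollary~4.5]{Ts}, except in types $D_m$ and $E_6$, where two values remain possible. Our induction step decides between them.

\begin{theorem}[See Theorem~\ref{thm:DE}]
An almost simple complex group has Helly number $m+1$ if it is of type $D_m$ with $m\ge4$, and $7$ if it is of type $E_6$.
\end{theorem}

\subsection*{Related Work}

Lowering the rank by passing to a Levi subgroup is also the strategy of \cite{Ts}; see in particular \cite[Proposition~5.9]{Ts}. What changes here is the way back from the Levi subgroup to $G$, for which Proposition~\ref{prop:lift} replaces all of the bundle theory. The projection of one parabolic subgroup to another goes back to Borel and Tits \cite[Section~4]{BT}. Lemma~\ref{lem:borel} is a relative of Klyachko's criterion for complete flags \cite[Corollary~6.2.2]{Kl} and of a theorem of Tits on chambers in buildings, as we explain in Section~\ref{sec:buildings}.

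Two recent extensions of Klyachko's theorem use arguments of a similar shape. Jafari and Kaveh \cite{JK} treat flats of a matroid by restricting to members of the family and inducting on the rank. Kashyap, Kaveh, Manon and Tsvelikhovskiy \cite{KKMT} treat lattices over a discrete valuation ring by finding a basis over the residue field and lifting it. Neither paper proves Theorem~\ref{thm:intro} outside type $A$. No result of \cite{Kl,HK,Ts,JK,KKMT} is used in our proofs.

\subsection*{Organization of the Paper}

Section~\ref{sec:review} recalls two textbook facts, and Section~\ref{sec:proof} proves Theorem~\ref{thm:intro}. The last two sections are not needed for that proof. Section~\ref{sec:DE} computes the remaining Helly numbers, and Section~\ref{sec:buildings} translates the argument into the language of buildings.

\section{Review: Root Subgroups and Levi Quotients}
\label{sec:review}

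Let $G$ be a connected reductive group over an algebraically closed field. All subgroups are closed and reduced. Our general references are \cite{Hu,Sp}.

\begin{definition}
A family of subgroups of $G$ is \emph{compatible} if some maximal torus of $G$ lies in all of its members.
\end{definition}

\subsection{Subgroups of a Borel subgroup}

Let $B=T\ltimes U$ be a Borel subgroup, where $T$ is a maximal torus. For a subgroup $H\subseteq B$, let $\Phi(H)$ be the set of roots $\alpha$ of $T$ whose root subgroup $U_\alpha$ lies in $H$. By \cite[Proposition~28.1]{Hu}, if $V\subseteq U$ is normalized by $T$, then multiplication
\[
  \prod_{\alpha\in\Phi(V)}U_\alpha\longrightarrow V
\]
is an isomorphism of varieties, for any ordering of the factors. Hence, if $H$ and $H'$ are subgroups of $B$ containing $T$, and $N\subseteq U$ is normal in $B$, then
\begin{equation}
\label{eq:roots}
  H\subseteq H'\iff\Phi(H)\subseteq\Phi(H'),
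  \qquad
  \Phi(HN)=\Phi(H)\cup\Phi(N).
\end{equation}
The first statement holds because $H=T(H\cap U)$. For the second, order the roots so that those of $N$ come last. Right multiplication by $N$ then changes only the coordinates indexed by $\Phi(N)$.

\subsection{Projection to a Levi quotient}

For a parabolic subgroup $Q$ of $G$, let
\[
  \pi\colon Q\longrightarrow\overline Q=Q/R_u(Q)
\]
be the quotient by the unipotent radical. The group $\overline Q$ is connected and reductive, and its semisimple rank is smaller than that of $G$ if $Q\ne G$. The map $\pi$ takes maximal tori to maximal tori.

Let $P$ be a parabolic subgroup sharing a maximal torus $T$ with $Q$, and put $\overline P=\pi(Q\cap P)$. The Levi subgroup $L$ of $Q$ containing $T$ is mapped isomorphically onto $\overline Q$, and
\begin{equation}
\label{eq:levi}
  \overline P=\pi(L\cap P)\ \text{ is a parabolic subgroup of }\overline Q.
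\end{equation}
Indeed, $Q$ and $P$ are the parabolic subgroups $P(\mu)$ and $P(\lambda)$ attached to some cocharacters $\mu,\lambda$ of $T$. The $L$-component of $g\in Q$ is $\lim_{t\to0}\mu(t)g\mu(t)^{-1}$, which lies in $P$ if $g$ does. Moreover, $L\cap P$ is the parabolic subgroup of $L$ attached to $\lambda$.

\section{The Helly Theorem for Reductive Groups}
\label{sec:proof}

We begin with the solvable case. Throughout, the indices $i$ and $j$ are allowed to coincide.

\begin{lem}
\label{lem:borel}
Let $(H_i)_{i\in I}$ be subgroups of a Borel subgroup $B$ of $G$. If $H_i$ and $H_j$ are compatible for all $i,j$, then the whole family is compatible.
\end{lem}

\begin{proof}
Choose a chain $R_u(B)=N_0\supset N_1\supset\dots\supset N_d=1$ of normal subgroups of $B$ with $\dim N_k=d-k$, for instance by removing the positive roots one by one in order of height. By induction on $k$, we find a maximal torus $T_k$ of $G$ with
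\[
  T_k\subseteq H_iN_k\qquad\text{for all }i.
\]
The case $k=d$ is the lemma. For $k=0$ any maximal torus of $B$ will do, since $H_iN_0=B$.

Suppose that $T_k$ has been found. If $H_iN_k=H_iN_{k+1}$ for all $i$, take $T_{k+1}=T_k$. Otherwise fix $j$ with $H_jN_k\ne H_jN_{k+1}$. In the group $H_jN_k$, the torus $T_k$ is conjugate to a maximal torus of $H_j$. So there is $u\in N_k$ such that $T_{k+1}:=uT_ku^{-1}$ lies in $H_j$. Conjugation by $u$ preserves every $H_iN_k$, and therefore
\[
  T_{k+1}\subseteq H_j\cap H_iN_k\qquad\text{for all }i.
\]

Now fix $i$, and take roots with respect to a maximal torus of $G$ contained in $H_i\cap H_j$. We have $\Phi(N_k)=\Phi(N_{k+1})\cup\{\alpha\}$ for a single root $\alpha$, and $\alpha\notin\Phi(H_j)$ by the choice of $j$. By \eqref{eq:roots},
\begin{align*}
  \Phi(H_j\cap H_iN_k)
  &=\Phi(H_j)\cap\bigl(\Phi(H_i)\cup\Phi(N_{k+1})\cup\{\alpha\}\bigr)\\
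  &\subseteq\Phi(H_iN_{k+1}).
\end{align*}
Hence $T_{k+1}\subseteq H_j\cap H_iN_k\subseteq H_iN_{k+1}$, as required.
\end{proof}

\begin{prop}
\label{prop:lift}
Let $Q$ and $(P_i)_{i\in I}$ be parabolic subgroups of $G$ such that $Q,P_i,P_j$ are compatible for all $i,j$. If the family $(\overline P_i)_{i\in I}$ is compatible in $\overline Q$, then $Q$ and all the $P_i$ are compatible in $G$.
\end{prop}

\begin{proof}
Let $S$ be a maximal torus of $\overline Q$ lying in every $\overline P_i$, and put $H_i=\pi^{-1}(S)\cap P_i$. The group $\pi^{-1}(S)$ is connected and solvable, so all the $H_i$ lie in one Borel subgroup of $G$.

Given $i$ and $j$, let $L$ be the Levi subgroup of $Q$ containing a common maximal torus of $Q,P_i,P_j$. By \eqref{eq:levi}, the isomorphism $L\to\overline Q$ carries $L\cap P_i$ onto $\overline P_i$ and $L\cap P_j$ onto $\overline P_j$. The preimage of $S$ in $L$ is therefore a maximal torus of $G$ lying in $H_i\cap H_j$. By Lemma~\ref{lem:borel}, some maximal torus lies in every $H_i\subseteq Q\cap P_i$.
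\end{proof}

\begin{theorem}
\label{thm:main}
Let $m$ be the semisimple rank of $G$. A family $(P_i)_{i\in I}$ of parabolic subgroups of $G$ is compatible if and only if all its subfamilies with at most $m+2$ members are compatible.
\end{theorem}

\begin{proof}
Necessity is clear, and we prove sufficiency by induction on $m$. There is nothing to prove if every $P_i$ equals $G$, which is the case when $m=0$. Otherwise $m\ge1$, and we choose a member $Q\ne G$.

Any $m+1$ or fewer of the $P_i$ share a maximal torus with $Q$. Applying $\pi$, we see that any $m+1$ or fewer of the $\overline P_i$ are compatible in $\overline Q$. As $\overline Q$ has semisimple rank at most $m-1$, the family $(\overline P_i)_{i\in I}$ is compatible by induction. Since $m+2\ge3$, every triple $Q,P_i,P_j$ is compatible, and Proposition~\ref{prop:lift} completes the proof.
\end{proof}

\begin{rmk}
Suppose that one member $Q$ of the family has a Levi quotient of semisimple rank $\ell$. Applying Theorem~\ref{thm:main} to $\overline Q$, and then Proposition~\ref{prop:lift}, shows that it suffices to test the subfamilies of size at most $\ell+3$ that contain $Q$. This strengthens \cite[Proposition~5.9]{Ts}, where the rank condition is imposed on every member.
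\end{rmk}

\section{Helly Numbers in Types \texorpdfstring{$D$}{D} and \texorpdfstring{$E_6$}{E6}}
\label{sec:DE}

In this section the ground field is $\mathbb C$, and $G$ has semisimple rank $m\ge1$. Parabolic subgroups and maximal tori of $G$ correspond bijectively to those of its adjoint group. In the adjoint group they are products over the simple factors, so compatibility can be tested one factor at a time.

\begin{definition}
A family of parabolic subgroups is \emph{critical} if it is not compatible but all its proper subfamilies are. A critical family with $m+2$ members is \emph{extremal}.
\end{definition}

By Theorem~\ref{thm:main}, a critical family has at most $m+2$ members, and $h(G)$ is the largest size of a critical family.

\begin{lem}
\label{lem:extremal}
Let $m\ge2$, and let $Q$ be a member of an extremal family. Then the root system of $\overline Q$ is irreducible of rank $m-1$, and the projections of the other members form an extremal family in $\overline Q$.
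\end{lem}

\begin{proof}
Let $P_1,\dots,P_{m+1}$ be the other members. Every proper subfamily of $(\overline P_i)$ is compatible, because the corresponding $P_i$ share a maximal torus with $Q$. Since $m+2\ge4$, the triples $Q,P_i,P_j$ are compatible, so Proposition~\ref{prop:lift} shows that $(\overline P_i)$ itself is not compatible. Its image in some simple factor of the adjoint group of $\overline Q$ is then critical. By Theorem~\ref{thm:main}, this factor has rank at least $m-1$. But $Q\ne G$, as the original family is critical, so $\overline Q$ has semisimple rank at most $m-1$.
\end{proof}

Thus each member of an extremal family is a maximal parabolic subgroup, attached to a node whose removal leaves a connected Dynkin diagram. In type $A$ it is the stabilizer of a line or a hyperplane. Applying this observation to $\overline Q$ gives the following rule for $m\ge3$.

\begin{itemize}
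\item[$(*)$] If $Q$ and $P$ are distinct members of an extremal family and $\overline Q$ has type $A_{m-1}$, then $\overline P$ is the stabilizer of a line or a hyperplane in $\mathbb C^m$.
\end{itemize}

\begin{theorem}
\label{thm:DE}
If $G$ has type $D_m$ with $m\ge4$, or type $E_6$ with $m=6$, then $h(G)=m+1$.
\end{theorem}

\begin{proof}
The lower bound is already in \cite[Corollary~4.5]{Ts}, and we include a short argument. The group $G$ has a parabolic subgroup $Q$ with $\overline Q$ of type $A_{m-1}$. The stabilizers of $m+1$ lines in general position in $\mathbb C^m$ give a critical family in $\overline Q$, and their preimages under $\pi$ form a critical family in $G$. For the upper bound, we assume that $G$ has an extremal family and derive a contradiction.

\smallskip
\emph{Type $D_m$.} We may take $G=\SO_{2m}$. The two fork nodes of the diagram correspond to stabilizers of maximal isotropic subspaces. Two such subspaces $E,E'$ belong to the same node exactly when $E\cap E'$ has even codimension in $E$. If $Q$ and $P$ are their stabilizers, then $\overline Q=\GL(E)$, and $\overline P$ is the stabilizer of $E\cap E'$ by \eqref{eq:levi}. So $(*)$ shows that, if two members of the family belong to the same fork node, then their subspaces meet in a line and $m$ is odd.

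Let $m=4$. All six members belong to the three end nodes, so two belong to the same one. After applying triality in the adjoint group, we may assume that it is a fork node. This is impossible because $m$ is even.

Let $m\ge5$. By induction, type $D_{m-1}$ has no extremal family, so by Lemma~\ref{lem:extremal} every member belongs to a fork node. Three members, with subspaces $E_1,E_2,E_3$, belong to the same one. They share a maximal torus, so there is a hyperbolic basis such that each $E_a$ is spanned by one vector from each of the $m$ hyperbolic pairs. From every pair, at least two of the three subspaces take the same vector. This gives the contradiction
\[
  m\le\sum_{a<b}\dim(E_a\cap E_b)=3.
\]

\smallskip
\emph{Type $E_6$.} Removing an end node leaves $D_5$ or $A_5$. We have just shown that type $D_5$ has no extremal family, so every member belongs to the node that leaves $A_5$. The fundamental weight of this node is the highest root. Hence, with respect to a common maximal torus, two distinct members have the form $Q=P(\beta^\vee)$ and $P=P(\gamma^\vee)$ for some roots $\beta,\gamma$.

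Normalize the roots to have squared length $2$. The roots of $\overline Q$ are those orthogonal to $\beta$, and $\overline P$ is the parabolic subgroup defined by the orthogonal projection
\[
  \gamma'=\gamma-\tfrac12(\gamma,\beta)\beta.
\]
This is an integral weight of $A_5$, and
\[
  (\gamma',\gamma')=2-\tfrac12(\gamma,\beta)^2\in\{0,\tfrac32,2\}.
\]
By $(*)$, however, $\gamma'$ is conjugate under the Weyl group of $A_5$ to $c\,\omega_1$ or $c\,\omega_5$, where $\omega_1,\omega_5$ are the fundamental weights at the end nodes and $c$ is a positive integer. Its squared length is then $5c^2/6$, which is none of these three numbers.
\end{proof}

Together with \cite[Proposition~4.2 and Corollary~4.5]{Ts}, Theorem~\ref{thm:DE} determines $h(G)$ for every connected reductive complex group.

\section{Relation to Buildings}
\label{sec:buildings}

Parabolic subgroups are the simplices of the spherical building of $G$, and a family is compatible precisely when it lies in an apartment. The map $P\mapsto\overline P$ is the projection to the link of the simplex $Q$. Proposition~\ref{prop:lift} therefore says that, once all triples $Q,P_i,P_j$ lie in apartments, the existence of a common apartment can be decided in that link.

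When all the simplices are chambers, this is classical in substance. A theorem of Tits \cite[Theorem~5.73]{AB} states that a set of chambers lies in an apartment if it is isometric, for the Weyl distance $\delta$, to a subset of the Weyl group. If every triple $C_0,C_i,C_j$ lies in an apartment, then $C_i\mapsto\delta(C_0,C_i)$ is such an isometry. Lemma~\ref{lem:borel} is a group-theoretic counterpart of this fact, and its direct proof is the reason that no building theory is needed in Section~\ref{sec:proof}.

\begin{thebibliography}{KKMT}

\bibitem[AB]{AB}
P.~Abramenko and K.~S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics, vol.~248, Springer, 2008.

\bibitem[BT]{BT}
A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{27} (1965), 55--150.

\bibitem[HK]{HK}
S.~Huang and K.~Kaveh, \emph{Toric principal bundles, Tits buildings and reduction of structure group}, arXiv:2211.14653.

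\bibitem[Hu]{Hu}
J.~E. Humphreys, \emph{Linear Algebraic Groups}, Graduate Texts in Mathematics, vol.~21, Springer, 1975.

\bibitem[JK]{JK}
A.~Jafari and K.~Kaveh, \emph{Helly theorems for lattice of flats of a matroid}, arXiv:2610.36566.

\bibitem[KKMT]{KKMT}
R.~Kashyap, K.~Kaveh, C.~Manon and B.~Tsvelikhovskiy, \emph{A Helly theorem for the Bruhat-Tits building}, arXiv:2611.17844.

\bibitem[Kl]{Kl}
A.~A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), 337--375.

\bibitem[Sp]{Sp}
T.~A. Springer, \emph{Linear Algebraic Groups}, 2nd ed., Progress in Mathematics, vol.~9, Birkh\"auser, 1998.

\bibitem[Ts]{Ts}
B.~Tsvelikhovskiy, \emph{Helly numbers for connected reductive groups and splitting of toric principal bundles}, arXiv:2610.11340.

\end{thebibliography}

\end{document}
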